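\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\codim{{\rm codim\,}}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\Re{{\rm Re\,}}
\def\w{\wedge}
\def\ev{\big|_{\lambda=0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\numberwithin{equation}{section}

\begin{document}

\title[The product formula for residue currents]
{A short proof of the product formula for residue currents of
Cauchy-Fantappi\`e-Leray type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Wulcan, if a direct sum of holomorphic sections defines a
complete intersection, then its residue current is the product of the residue
currents of the summands. We give a short, self-contained proof, in which both
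sides are compared with one redundant product of closed forms. The tools are
Leibniz' rule, the distributions $|\tau|^{2\mu}/\tau^k$ in one variable, and
Hironaka's theorem, which is used already to define the currents.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a holomorphic function $g\not\equiv 0$, the form $\dbar|g|^{2\lambda}/g$
can be continued analytically, as a current, from $\Re\lambda\gg0$ to
$\lambda=0$. The value there is the residue current $\dbar[1/g]$ of Herrera
and Lieberman, \cite{HL}. A tuple of functions has two natural residues: the
product $\dbar[1/g_1]\w\ldots\w\dbar[1/g_m]$ of Coleff and Herrera, \cite{CH},
and the Bochner-Martinelli current of Passare, Tsikh and Yger, who showed in
\cite{PTY} that the two agree for a complete intersection. This note is about
Wulcan's extension of that result to sections of vector bundles, \cite{W}.

We use the formalism of Andersson, \cite{A1}. Let $X$ be a connected complex
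manifold of dimension $n$. For $i=1,\ldots,r$, let $E_i\to X$ be a Hermitian
holomorphic vector bundle of rank $m_i\geq1$, and let $f_i\not\equiv0$ be a
holomorphic section of $E_i^*$. Put
\[
E=E_1\oplus\cdots\oplus E_r,\qquad f=f_1\oplus\cdots\oplus f_r,\qquad
m=m_1+\ldots+m_r,
\]
and $Y=f^{-1}(0)$. We give $E$ the direct sum metric, or any other Hermitian
metric, and we also write $E_0$, $f_0$, $m_0$ for $E$, $f$, $m$. Forms with
values in $\Lambda E$ are regarded as sections of $\Lambda(E\oplus T^*X)$. If
$\delta_f$ denotes contraction with $f$, then $\nabla=\delta_f-\dbar$ is an
antiderivation and $\nabla^2=0$.

For $0\leq i\leq r$, let $s_i$ be the section of $E_i\subset E$ that is dual to
$f_i$ with respect to the metric of $E_i$, so that $\delta_f s_i=|f_i|^2$.
Where $f_i\neq0$, the even, $\nabla$-closed form $\nabla s_i=|f_i|^2-\dbar s_i$
is invertible. Hence the Cauchy-Fantappi\`e-Leray form
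\[
u_i=\frac{s_i}{\nabla s_i}
=\sum_{\ell=1}^{m_i}\frac{s_i\w(\dbar s_i)^{\ell-1}}{|f_i|^{2\ell}}
\]
satisfies $\nabla u_i=1$ there. The residue current of \cite{A1} and the product
of \cite{W} are defined by analytic continuation from $\Re\lambda\gg 0$ as
\begin{align*}
R^f&=\dbar|f|^{2\lambda}\w u_0\ev,\\
R^{f_1}\w\ldots\w R^{f_r}&=
\dbar|f_1|^{2\lambda}\w u_1\w\ldots\w\dbar|f_r|^{2\lambda}\w u_r\ev.
\end{align*}
That the continuations exist is reproved below.

\begin{thm}[Wulcan \cite{W}]\label{main}
If $\codim Y=m$, then
\[
R^f=R^{f_1}\w\ldots\w R^{f_r}.
\]
\end{thm}

The original proof, modelled on one in \cite{A1}, constructs two current
potentials $V$ and $U^f\w V$. The factors $\dbar|f_i|^{2\lambda}\w u_i$ are not
$\nabla$-closed, so differentiating the potentials produces error terms, and
four lemmas are needed to control the resulting products. A shorter argument was
found by Andersson, \cite[Section~4]{A3}, in the more general setting of
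Cohen-Macaulay sheaves. It uses the calculus of pseudomeromorphic currents from
\cite{AW} to see that both sides are Coleff-Herrera currents, and then the
uniqueness theorem of \cite{A2}, which rests on the local structure of such
currents and on their standard extension property. That argument treats products
defined recursively, one factor at a time. These are identified with the product
above by the theorem of L\"ark\"ang and Samuelsson Kalm, \cite{LS}, on analytic
continuation in several independent parameters.

The proof given here needs none of these results. For $0\leq i\leq r$, let
\begin{equation}\label{UW}
U_i=|f_i|^{2\lambda}u_i,\qquad
W_i=1-\nabla U_i=1-|f_i|^{2\lambda}+\dbar|f_i|^{2\lambda}\w u_i.
\end{equation}
For large $\Re\lambda$ these are forms of class $C^2$ on all of $X$. The $W_i$
are even, so they commute with all forms, and they are $\nabla$-closed. The idea
is to show that each side in Theorem~\ref{main} is the value at $\lambda=0$ of
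the redundant product $W_0\w W_1\w\ldots\w W_r$, in which $f$ occurs together
with all its summands.

Let $\A$ be the algebra of $\lambda$-dependent forms generated by
\[
1,\qquad |f_i|^{2\lambda},\qquad |f_i|^{2\lambda}u_i,\qquad
\dbar|f_i|^{2\lambda}\w u_i,\qquad\qquad 0\leq i\leq r.
\]
We need two facts about $\A$. Neither assumes a complete intersection.

\begin{prop}\label{existence}
Locally on $X$, each $A\in\A$ has an analytic continuation as a current to
$\Re\lambda>-\epsilon$ for some $\epsilon>0$.
\end{prop}

\begin{prop}\label{vanishing}
Let $A=W_0\w B$ or $A=W_1\w\ldots\w W_r\w B$, where $B\in\A$. Then the
components of $A|_{\lambda=0}$ of bidegree $(0,q)$ vanish for $q<\codim Y$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $W=W_1\w\ldots\w W_r$. Let $T$ be a product of $W_i$'s that has $W_0$ or
$W$ as a factor, and let $0\leq k\leq r$. Since $\nabla T=0$, for large
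$\Re\lambda$ we have
\begin{equation}\label{absorb}
T-W_k\w T=\nabla(U_k\w T).
\end{equation}
Each term of $U_k\w T$ is a $(0,q)$-form with values in $\Lambda^{q+1}E$ for some
$q$, and therefore $q<m=\codim Y$. By Proposition~\ref{vanishing}, $U_k\w T$
vanishes at $\lambda=0$. As $\nabla$ commutes with analytic continuation,
\eqref{absorb} shows that inserting the factor $W_k$ does not change the value of
$T$ at $\lambda=0$. Inserting $W_1,\ldots,W_r$ one by one into $W_0$, and
inserting $W_0$ into $W$, we get
\begin{equation}\label{chain}
W_0\ev=W_0\w W\ev=W\ev.
\end{equation}

It remains to discard the terms $1-|f_i|^{2\lambda}$ in \eqref{UW}. The
difference between $W$ and $\bigwedge_{i=1}^r\dbar|f_i|^{2\lambda}\w u_i$ is the
sum of the components of $W$ in those summands
$\Lambda^{k_1}E_1\otimes\cdots\otimes\Lambda^{k_r}E_r$ of $\Lambda E$ for which
some $k_i$ is $0$. Such a component has bidegree $(0,q)$ with
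$q=k_1+\ldots+k_r<m$, so it vanishes at $\lambda=0$ by
Proposition~\ref{vanishing} with $B=1$. The same goes for the $(0,0)$-component
$1-|f|^{2\lambda}$ of $W_0$. Thus the left end of \eqref{chain} is $R^f$ and the
right end is $R^{f_1}\w\ldots\w R^{f_r}$.
\end{proof}

The ingredients of this argument have a history. The forms $W_i$, and products of
them, are known regularizations, see \cite{A3}, \cite{LS} and \cite{ASWY}. An
identity like \eqref{absorb} is used for recursively defined currents in
\cite[Section~4]{A3}, and multiplication by a closed form whose scalar term is $1$
on $Y$ is a step in \cite{A2}. Proposition~\ref{existence} is a variant of the
existence results in \cite{PTY}, \cite{A1} and \cite{W}.
Proposition~\ref{vanishing} is an instance of the dimension principle of Andersson
and Wulcan, \cite[Corollary~2.4]{AW}, and the observation \eqref{smooth} behind
our direct proof of it is standard; it is used throughout \cite{W}. What seems to
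be new is the passage through the redundant product in \eqref{chain}. It takes
place before $\lambda$ is set to $0$, where Leibniz' rule is exact. Hence there
are no error terms, no current is ever multiplied by a singular form, and the
only variety whose dimension matters is $Y$.

Proposition~\ref{existence} is proved in Section~\ref{sec-existence} and
Proposition~\ref{vanishing} in Section~\ref{sec-vanishing}. An example in
Section~\ref{sec-example}, which is not needed for the proof, shows what happens
without the hypothesis on $Y$.

\section{Analytic continuation of the products}\label{sec-existence}

Both propositions are local, so we trivialize the $E_i$ holomorphically and treat
$\Lambda E$-valued currents coefficient by coefficient. We begin in one variable.

\begin{lma}\label{onevar}
For each integer $k\geq0$, the distribution $t_k(\mu)=|\tau|^{2\mu}/\tau^k$ on
$\C$ has an analytic continuation to $\Re\mu>-1/2$.
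\end{lma}

\begin{proof}
For $\Re\mu>k/2-1$, $t_k(\mu)$ is locally integrable and holomorphic in $\mu$. This
settles $k=0,1$. For $k\geq1$ we proceed by induction, using
$(\mu-k)\,t_{k+1}(\mu)=\partial t_k(\mu)/\partial\tau$. The apparent pole at
$\mu=k$ lies in the range where $t_{k+1}(\mu)$ is locally integrable, so it is
removable.
\end{proof}

As usual we write $[1/\tau^k]=t_k(0)$. In a chart with coordinates
$\tau_1,\ldots,\tau_n$, we call a $\lambda$-dependent form \emph{elementary} if it
can be written
\begin{equation}\label{elem}
C=\frac{|\tau^c|^{2\lambda}}{\tau^k}
\bigwedge_{j\in J}\Big(\lambda\frac{d\bar\tau_j}{\bar\tau_j}\Big)\w\alpha_\lambda.
\end{equation}
Here $J\subset\{1,\ldots,n\}$, $c$ and $k$ are multi-indices such that $c_j>0$
whenever $k_j>0$ or $j\in J$, and $\alpha_\lambda$ is a $\Lambda E$-valued form
that is smooth in $(\lambda,\tau)$ and entire in $\lambda$. A product of elementary
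forms is elementary or zero.

The form \eqref{elem} is $\alpha_\lambda$ times the tensor product of the
one-variable currents $t_{k_j}(c_j\lambda)$, $j\notin J$, and
$c_j^{-1}\dbar t_{k_j}(c_j\lambda)$, $j\in J$. By Lemma~\ref{onevar} it therefore
continues analytically to a half-plane $\Re\lambda>-\epsilon$, and
\begin{equation}\label{value}
C\ev=\prod_{j\notin J}\Big[\frac{1}{\tau_j^{k_j}}\Big]
\bigwedge_{j\in J}\Big(\frac{1}{c_j}\dbar\Big[\frac{1}{\tau_j^{k_j}}\Big]\Big)
\w\alpha_0.
\end{equation}
Note that this value does not depend on the $c_j$ with $j\notin J$.

We use Hironaka's theorem in the following form, see \cite{H} and \cite{BM}.
\emph{Let $\J$ be a coherent ideal sheaf on $X$ with nowhere dense zero set. Each
point of $X$ has a neighborhood $\Omega$ and a proper modification
$\pi\colon\widetilde\Omega\to\Omega$, with $\widetilde\Omega$ smooth, such that
each point of $\widetilde\Omega$ is the origin of a chart in which the pullback of
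$\J$ is generated by a monomial.}

\begin{proof}[Proof of Proposition~\ref{existence}]
Apply Hironaka's theorem to $\J_0\J_1\cdots\J_r$, where $\J_i$ is generated by the
coefficients of $f_i$. In a local domain, a factor of a nonzero principal ideal is
invertible and hence principal. Moreover, a divisor of a monomial is a monomial
times a unit. So in small enough charts, with $\pi^*$ omitted from the notation,
\begin{equation}\label{monomial}
f_i=\tau^{a_i}f_i',\qquad 0\leq i\leq r,
\end{equation}
where $a_i=(a_{i1},\ldots,a_{in})$ and $f_i'$ is holomorphic and nowhere zero. With
the smooth function $\psi_i=\log|f_i'|^2$ we get
\begin{equation}\label{dlog}
|f_i|^{2\lambda}=|\tau^{a_i}|^{2\lambda}e^{\lambda\psi_i},\qquad
\dbar|f_i|^{2\lambda}=\lambda|f_i|^{2\lambda}
\Big(\dbar\psi_i+\sum_j a_{ij}\frac{d\bar\tau_j}{\bar\tau_j}\Big).
\end{equation}
Furthermore $s_i=\bar\tau^{a_i}s_i'$ with $s_i'$ smooth, and since
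$s_i'\w s_i'=0$,
\[
u_i=\sum_{\ell=1}^{m_i}
\frac{e^{-\ell\psi_i}\,s_i'\w(\dbar s_i')^{\ell-1}}{\tau^{\ell a_i}}
\]
is a smooth form divided by $\tau^{m_ia_i}$. Thus $|f_i|^{2\lambda}$ and $U_i$ are
elementary, and every $A\in\A$ is a finite sum of elementary forms in each chart.

Let $\phi$ be a test form in $\Omega$. Since $\pi$ is proper, and biholomorphic
outside null sets, for large $\Re\lambda$ we have
\begin{equation}\label{pullback}
\int_\Omega A\w\phi=\sum_\nu\int_{\widetilde\Omega}\pi^*A\w\rho_\nu\pi^*\phi,
\end{equation}
where $\{\rho_\nu\}$ is a finite partition of unity on
$\pi^{-1}({\rm supp}\,\phi)$ subordinate to such charts. Each term on the right has
the desired continuation.
\end{proof}

\section{Vanishing in low degrees}\label{sec-vanishing}

We keep the charts and the notation of the previous section.

\begin{proof}[Proof of Proposition~\ref{vanishing}]
Let $z$ be coordinates in $\Omega$ and let $q<\codim Y$. A test form of bidegree
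$(n,n-q)$ is a sum of forms $d\bar z_I\w\phi'$ with $|I|=n-q>\dim Y$. Fix such an
$I$ and put $\omega=\pi^*d\bar z_I$. By \eqref{pullback} it is enough to prove that
$A\w\omega$ vanishes at $\lambda=0$ in each chart.

Fix a chart and let $D=\{j\,;\ a_{0j}>0\}$. Then
\begin{equation}\label{smooth}
\frac{d\bar\tau_j}{\bar\tau_j}\w\omega\quad\text{is smooth for each } j\in D.
\end{equation}
Indeed, $\pi$ maps $\{\tau_j=0\}$ into $Y$, so the restriction of $\pi$ to this
hyperplane has rank at most $\dim Y<|I|$. The coefficients of the holomorphic form
$d\tau_j\w\pi^*dz_I$ therefore vanish where $\tau_j=0$. Hence they are divisible by
$\tau_j$, and \eqref{smooth} follows by conjugation.

Next, $A$ has a factor $W_i$ with $a_i=a_0$. If $A=W_0\w B$ we take $i=0$.
Otherwise we note that \eqref{monomial} gives
$f_0'=\bigoplus_{i\geq1}\tau^{a_i-a_0}f_i'$. Since $f_0'$ is holomorphic and nonzero
at $\tau=0$, we must have $a_i=a_0$ for some $i\geq1$.

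Fix this $i$. The product of the other factors of $A$ is a sum of elementary forms,
so it suffices to show that, for $C$ as in \eqref{elem}, both
\[
\dbar|f_i|^{2\lambda}\w u_i\w C\w\omega\qquad\text{and}\qquad
(1-|f_i|^{2\lambda})\,C\w\omega
\]
vanish at $\lambda=0$. Only indices $j\in D$ occur in the sum in \eqref{dlog}. By
\eqref{smooth}, the first form is therefore $\lambda$ times an elementary form, and
so it vanishes at $\lambda=0$.

For the second form there are two cases. If $J$ meets $D$, then by \eqref{smooth}
both $C\w\omega$ and $|f_i|^{2\lambda}C\w\omega$ are $\lambda$ times an elementary
form, and both vanish at $\lambda=0$. If $J$ does not meet $D$, then multiplying $C$
by $|f_i|^{2\lambda}=|\tau^{a_0}|^{2\lambda}e^{\lambda\psi_i}$ changes neither $J$,
$k$, $\alpha_0$, nor the $c_j$ with $j\in J$. By \eqref{value}, $C$ and
$|f_i|^{2\lambda}C$ then have the same value at $\lambda=0$.
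\end{proof}

\section{An example}\label{sec-example}

The hypothesis $\codim Y=m$ entered the proof of Theorem~\ref{main} twice: to obtain
\eqref{chain}, and to discard the terms $1-|f_i|^{2\lambda}$. Each of these steps can
fail without it.

\begin{ex}
Let $X=\C$, let $E_1$ and $E_2$ be trivial line bundles with orthonormal frames
$e_1$ and $e_2$, and let $f_1=ze_1^*$ and $f_2=z^2e_2^*$. Then $m=2$ and
$\codim Y=1$. For degree reasons $R^{f_1}\w R^{f_2}=0$. The term of $u_0$ with
$\ell=1$ is $(e_1+\bar ze_2)/(z(1+|z|^2))$, and so
\[
R^f=W_0\ev=\dbar\Big[\frac1z\Big]\w e_1.
\]
On the other hand, $|z|^{4\lambda}\dbar|z|^{2\lambda}=\frac13\dbar|z|^{6\lambda}$ and
$|z|^{2\lambda}\dbar|z|^{4\lambda}=\frac23\dbar|z|^{6\lambda}$, which gives
\[
W_1\w W_2\ev=\frac23\,\dbar\Big[\frac1z\Big]\w e_1
+\frac13\,\dbar\Big[\frac1{z^2}\Big]\w e_2.
\]
Thus the three currents are all different. The last two are still
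$\nabla$-cohomologous, as \eqref{absorb} requires:
\[
R^f-W_1\w W_2\ev=\nabla\Big(\frac13\,\dbar\Big[\frac1{z^3}\Big]\w e_1\w e_2\Big).
\]
The potential has bidegree $(0,1)$, and $1=\codim Y$ is the first degree that
Proposition~\ref{vanishing} does not cover.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
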